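\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLA}{Claim}[section]

\begin{document}
\title{Triangle-Free Graphs of Any Rational Toughness Below Two\\ Without a 2-Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enomoto, Jackson, Katerinis, and Saito showed in 1985 that toughness $2$ forces a
$2$-factor and that no smaller toughness does. In 1996, Bauer, van den Heuvel, and
Schmeichel conjectured that forbidding triangles does not lower this threshold.
Shan recently proved the conjecture by constructing, for each even $q\ge 6$, a
triangle-free graph of toughness $(2q^2-q-2)/(q^2+q)$ that has no $2$-factor. We
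give a short, elementary proof of a stronger statement: every rational number
strictly between $0$ and $2$ is the toughness of a triangle-free graph with no
$2$-factor. The graphs are explicit, and the proof uses no outside results.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, we write $V(G)$
for its vertex set and $c(G)$ for its number of components. For a set $X$, the
graph $G-X$ is obtained by deleting the vertices of $X\cap V(G)$. For integers $i$
and $j$, the set of integers from $i$ to $j$ is written $[i,j]$.

Following Chv\'atal~\cite{Chvatal}, the \emph{toughness} $\tau(G)$ of a noncomplete
graph $G$ is the minimum of $|X|/c(G-X)$ over all $X\subseteq V(G)$ with
$c(G-X)\ge2$. Complete graphs have infinite toughness, and $G$ is \emph{$t$-tough}
if $\tau(G)\ge t$. A \emph{$2$-factor} of $G$ is a spanning subgraph in which all
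degrees equal $2$. Enomoto, Jackson, Katerinis, and Saito~\cite{EJKS} showed that
$2$-tough graphs on at least three vertices have $2$-factors, and that the constant
$2$ cannot be lowered. Bauer, van den Heuvel, and Schmeichel~\cite{BHS96}
conjectured that it cannot be lowered for triangle-free graphs either.
Shan~\cite{Shan} settled the conjecture in the following form.

\begin{THM}[Shan~{\cite[Theorem~1.1]{Shan}}]\label{thm:shan}
If $q\ge6$ is an even integer, then some triangle-free graph with no $2$-factor has
toughness exactly
\[
\frac{2q^2-q-2}{q^2+q}=2-\frac{3q+2}{q^2+q}.
\]
\end{THM}

Our purpose is to give a simpler proof of Theorem~\ref{thm:shan}. The displayed
value is a rational number between $0$ and $2$, so the theorem is a special case of
the following result.

\begin{THM}\label{thm:main}
For every rational number $r$ with $0<r<2$, there is a triangle-free graph $G$ with
no $2$-factor and with $\tau(G)=r$.
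\end{THM}

By~\cite{EJKS}, the range cannot be extended to any $r\ge2$. A related result of
Nikoghosyan~\cite{Nik}, in which triangles are allowed, realizes every rational
number in $(0,9/4)$ as the toughness of a nonhamiltonian graph.

The outline of our construction comes from earlier work. As in~\cite{Shan}, we link
triangle-free blocks by paths of length two, and join an independent set $S$ to the
middle vertices of the paths and to a large independent set in each block. Treating
separately the cuts that leave all blocks connected is also taken from~\cite{Shan}.
We arrange the blocks in a star, as in a known family of $(2-\varepsilon)$-tough
graphs with no $2$-factor whose blocks are complete; see~\cite[Section~4]{Sanka}
for a description. Shan reports that a candidate triangle-free family was proposed
in~\cite{BHS96}; we have not compared our graphs with that family.

The simplification comes from two changes. First, the proof in~\cite{Shan} needs
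blocks of arbitrarily large toughness, and takes them from a theorem of
Alon~\cite{Alon} that rests on codes and eigenvalues. We need only high connectivity
and $2$-toughness up to an additive error, and a graph defined by a congruence
modulo $3$ has both. Second, in~\cite{Shan} the toughness is attained by a cut that
separates all the blocks, and comparing this cut with the others requires an
optimization over partitions of the blocks and then over two further parameters.
We arrange for $S$ itself to attain the toughness, by adding vertices adjacent only
to $S$. It then suffices to see that further components cost at least $r$ vertices
each on average, which is a direct count.

Section~\ref{sec:prelim} describes the blocks, and Section~\ref{sec:proof} contains
the proof of Theorem~\ref{thm:main}.

\section{Preliminary results}\label{sec:prelim}

For a positive integer $k$, let $H(k)$ be the graph on $[1,3k]$ in which $x$ and
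$y$ are adjacent if and only if
\[
|x-y|\equiv1\pmod 3.
\]
The same rule on $[1,3k-1]$ defines the well-known Andr\'asfai graph~\cite{And};
see~\cite{Heinig} for this presentation. Triangle-free graphs of toughness near $2$,
and indeed of arbitrarily large toughness, already appear in the work of Bauer, van
den Heuvel, and Schmeichel~\cite{BHS95}. The three properties we need can be checked
directly.

\begin{LEM}\label{lem:block}
Let $H=H(k)$ and $X\subseteq V(H)$. Then
\begin{enumerate}[(i)]
\item $H$ is triangle-free;
\item $H-X$ is connected if $|X|<k$;
\item $c(H-X)\le |X|/2+6$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) If $x<y<z$ and both $xy$ and $yz$ are edges, then $z-x\equiv2\pmod3$, so $xz$
is not an edge.

(ii) One of the $k$ disjoint triples $\{3i-2,3i-1,3i\}$ misses $X$, and this triple
induces a path. Every other vertex has a neighbor in the triple, since its absolute
differences from the three members are consecutive integers.

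(iii) Let $R$ consist of the largest vertex of each component of $H-X$. Let $R'$ be
the set of $x\in R$ for which there are $y,z\in R$ with $x<y<z$ and
$x\equiv y\equiv z\pmod 3$. This excludes at most two elements of $R$ in each
residue class, so $|R'|\ge c(H-X)-6$.

Let $x\in R'$, with $y$ and $z$ as above. Then $x+1\in X$, because $x+1$ is adjacent
to $x$ and $x$ is largest in its component. Also $x+2\in X$, because $x+2$ is
adjacent to both $y$ and $z$, which lie in different components. As
$R'\cap X=\emptyset$, it follows that distinct elements of $R'$ differ by at least
$3$. Hence the pairs $\{x+1,x+2\}$ with $x\in R'$ are disjoint subsets of $X$, and
$|R'|\le|X|/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $r=a/b$ with integers $a\ge1$ and $b\ge2$, not necessarily coprime, and let
\[
m=2a+1,\qquad N=6(m+1)+m^2+a+b,\qquad k=mN.
\]
Since $r<2$, we have $a+1\le 2b$, and so
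\begin{equation}\label{eq:key}
\frac12+\frac1m<\frac{a+1}{2a}\le\frac ba=\frac1r.
\end{equation}

Let $H_0,H_1,\ldots,H_m$ be disjoint copies of $H(k)$, called \emph{blocks}. Let
$A_i$ be the set of multiples of $3$ in $H_i$. It is an independent set of size
$k$. We build $G$ from the blocks in two steps; see Figure~\ref{fig:G}.
\begin{enumerate}[(1)]
\item For all $i,j\in[1,m]$, add a path $P_{ij}$ of length two from
$V(H_0)\setminus A_0$ to $V(H_i)\setminus A_i$ whose middle vertex $t_{ij}$ is new.
Choose these $m^2$ paths to be pairwise vertex-disjoint, which is possible because
$2k\ge m^2$. Let $T$ be the set of all the vertices $t_{ij}$.
\item Add a set $U$ of $b-1$ new vertices and a set $S$ of $a$ new vertices. Make
each vertex of $S$ adjacent to all of $T\cup U\cup A_0\cup\cdots\cup A_m$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt},
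  port/.style={circle,draw,fill=white,inner sep=1.5pt},
  aset/.style={fill=black!20,rounded corners}]
\draw[rounded corners] (0,-0.5) rectangle (8,0.5);
\node[left] at (0,0) {$H_0$};
\node[left] at (0,1.1) {$T$};
\node[aset] at (7.4,0) {$A_0$};
\foreach \x/\lab in {0/1,5/m}{
  \draw[rounded corners] (\x,1.7) rectangle (\x+3,2.7);
  \node[above] at (\x+1.5,2.7) {$H_{\lab}$};
  \node[aset] at (\x+2.4,2.2) {$A_{\lab}$};
  \node at (\x+1.17,1.1) {$\cdots$};
  \foreach \dx in {0.3,0.7,1.6}{
    \draw (\x+\dx,0) node[port]{} -- (\x+\dx,1.1) node[dot]{}
      -- (\x+\dx,2.2) node[port]{};
  }
}
\node at (4,2.2) {$\cdots$};
\foreach \x in {9,9.4,10.3}{\node[dot] at (\x,1.1) {};}
\node at (9.87,1.1) {$\cdots$};
\node at (9.65,1.6) {$U$};
\end{tikzpicture}
\caption{The graph $G-S$. In $G$, each vertex of $S$ is adjacent to the black
vertices and to all vertices of the shaded sets.}
\label{fig:G}
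\end{figure}

\begin{CLA}\label{cla:triangle}
There is no triangle in $G$.
\end{CLA}

\begin{proof}
The neighborhood $T\cup U\cup A_0\cup\cdots\cup A_m$ of a vertex of $S$ is
independent, so no triangle meets $S$. In $G-S$, the vertices of $U$ are isolated,
and the two neighbors of each $t_{ij}$ are nonadjacent. A triangle would therefore
lie in a block, contrary to Lemma~\ref{lem:block}(i).
\end{proof}

\begin{CLA}\label{cla:factor}
There is no $2$-factor in $G$.
\end{CLA}

\begin{proof}
We use the usual pigeonhole argument for such graphs (cf.~\cite{BBV}). Suppose that
$F$ is a $2$-factor. Only $2a<m$ edges of $F$ meet $S$, so for some $i\in[1,m]$, no
edge of $F$ joins $S$ to $V(H_i)\cup\{t_{i1},\ldots,t_{im}\}$. For this $i$, the
two edges of $F$ at each $t_{ij}$ are those of $P_{ij}$. Thus exactly $m$ edges of
$F$ leave $V(H_i)$. This is impossible, since $m$ is odd and each cycle of $F$ has
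an even number of edges leaving $V(H_i)$.
\end{proof}

\begin{CLA}\label{cla:upper}
$\tau(G)\le r$.
\end{CLA}

\begin{proof}
The graph $G-S$ consists of the $b-1$ isolated vertices of $U$ and one further
component. As $b\ge2$ and $|S|=a$, we get $\tau(G)\le a/b$.
\end{proof}

\begin{CLA}\label{cla:lower}
$\tau(G)\ge r$.
\end{CLA}

\begin{proof}
Given $X\subseteq V(G)$ with $c(G-X)\ge2$, we show that $c(G-X)\le|X|/r$.

Suppose that $|X|\ge k=mN$. Apply Lemma~\ref{lem:block}(iii) to each block, and
allow one component for each vertex outside the blocks. With~\eqref{eq:key}, this
gives
\[
c(G-X)\le\frac{|X|}2+6(m+1)+|S\cup T\cup U|
\le\frac{|X|}2+N\le\frac{|X|}2+\frac{|X|}m\le\frac{|X|}r.
\]

Now suppose that $|X|<k$. Each $H_i-X$ is connected by Lemma~\ref{lem:block}(ii),
and meets $A_i$ because $|A_i|=k$. If $S\setminus X$ were nonempty, the edges added
in step~(2) would make $G-X$ connected. Hence $S\subseteq X$. Let $Y=X\setminus S$.
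Every component of $G-X$ is of one of the following types.
\begin{enumerate}[(a)]
\item It contains $H_0-X$, or it is a single vertex of $U$.
\item It is a single vertex $t_{ij}$. Then $Y$ contains both ends of $P_{ij}$.
\item It contains $H_i-X$ for some $i\in[1,m]$, but not $H_0-X$. Then $Y$ meets
each of the $m$ paths $P_{i1},\ldots,P_{im}$.
\end{enumerate}
At most $b$ components are of type~(a). Since the paths $P_{ij}$ are pairwise
disjoint, at most $|Y|/2$ are of type~(b) and at most $|Y|/m$ are of type~(c).
By~\eqref{eq:key},
\[
c(G-X)\le b+\frac{|Y|}2+\frac{|Y|}m\le\frac ar+\frac{|Y|}r=\frac{|X|}r.\qedhere
\]
\end{proof}

Claims~\ref{cla:triangle}--\ref{cla:lower} establish Theorem~\ref{thm:main}. The
choice $a=2q^2-q-2$ and $b=q^2+q$ gives Theorem~\ref{thm:shan}.

\section*{Declaration of Use of AI Tools}

The proof and the text of this paper were produced by Claude, an AI system.

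\end{document}
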